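# Reachable states of nonlinear degenerate parabolic problems under one or two static bilinear controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $L^2$-closure of the reachable set of a semilinear degenerate parabolic equation with bilinear control, for every initial state in $L^2$, every time $T>0$ and every space dimension. Between nonnegative states, a single time-independent control suffices. From a sign-changing state, the only obstruction in dimension one is Sturm's rule on sign changes, and in higher dimension there is none. Two time-independent controls applied in succession always suffice, and one does not in general. We impose no condition on the rate of degeneracy and no growth condition on the absorption term.

## 1. Introduction

We study the system

$$
u_t-\operatorname{div}(a(x)\nabla u)=\alpha(t,x)u+f(t,x,u)\quad\text{in }Q_T:=(0,T)\times\Omega,\qquad u(0,\cdot)=u_0, \tag{1.1}
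$$

with homogeneous boundary conditions, where the coefficient $\alpha$ is the control. A control that depends only on $x$ is called *static*. The model case is that of Floridia [10]: $\Omega=(-1,1)$, $a(\pm1)=0$ and $au_x|_{x=\pm1}=0$.

### 1.1. Physical motivations

For $a(x)=1-x^2$, the principal part of (1.1) is that of the Budyko–Sellers energy balance model. Sellers' emission term is quartic in the temperature. This exceeds the growth $|u|^\vartheta$, $\vartheta<3$, allowed for this coefficient in [10, 11], but it is allowed here. Static controls describe a modification of the medium that is made once and then left in place, so it is natural to ask how few of them are needed.

### 1.2. Mathematical motivations, contents and structure

Khapalov [14] proved approximate controllability between nonnegative states for uniformly parabolic equations. Cannarsa and Floridia [4] treated the linear strongly degenerate problem. The main theorem of [10] covers the semilinear strongly degenerate problem, in large time and with three successive static controls. It assumes $|f|\le\gamma_0|u|^\vartheta$ with $1<\vartheta<3$, and an integrability condition on $\int_0^x ds/a(s)$. A second theorem of [10] reaches a target $u^*\ge0$ from any $u_0$ with $\langle u_0,u^*\rangle>0$.

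Later work went in two directions.

* **Arbitrary time, unchanged sign.** Floridia [11] obtains nonnegative controllability at any time by two-step piecewise static controls, keeping the integrability condition and a restriction on $\vartheta$. For uniformly parabolic equations in several dimensions, see Floridia [12], Ouzahra [18], and Duca, Pozzoli and Urbani [7]. The last paper uses finitely many scalar controls.
* **Moving sign changes, unprescribed time.** Cannarsa and Khapalov [6], Cannarsa, Floridia and Khapalov [5], and, in the degenerate case, Floridia, Nitsch and Trombetti [13] treat continuous one-dimensional states with finitely many sign changes. The time and the number of static pieces depend on the data and on the accuracy. Khapalov [15] treats the linear equation on a parallelepiped when the nodal sets are hyperplanes. Higher dimension is listed as an open direction in [10, 13].

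We describe all approximately reachable states, at any prescribed time and with the least number of static pieces.

Several ideas are borrowed. The potentials $-\operatorname{div}(a\nabla h)/h$ are those of [14, 4], and the separation of sign from amplitude goes back to [6]. We let $h$ oscillate, so that the potential imitates insulating walls or a smaller diffusion coefficient; compare the approximation of $\delta'$-interactions in [9]. We move signs in dimension one by a parabolic version of the Avron–Herbst formula [2]. Large potentials were used to produce transport in Schrödinger equations by Beauchard and Pozzoli [3]. The related inverse problem of recovering a static coefficient from initial and final data was studied by Rundell [19].

Section 2 states the results, Section 3 treats well-posedness, and Section 4 contains the controllability proofs. Two one-dimensional constructions are placed in the Appendix.

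Some questions remain open. We do not determine the set reached from a sign-changing state by one static control, and we do not estimate the optimal size of the controls.

## 2. Problem formulation and main results

### 2.1. Problem formulation

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Omega)$, and $u^\pm=\max\{\pm u,0\}$. Our assumptions are the following.

**(A.1)** $\Omega\subset\mathbb R^d$ is bounded, open and connected, with $\Omega=(-1,1)$ if $d=1$. Moreover $u_0\in L^2(\Omega)$ and $\alpha\in L^\infty(Q_T)$.

**(A.2)** $a\in C^1(\Omega)$ and $a>0$ in $\Omega$.

**(A.3)** $f$ is measurable in $(t,x)$ and $f(t,x,0)=0$. There are $\nu\ge0$ and, for each $R>0$, a constant $L_R\geq 0$ such that
$$-L_R(r-s)\le f(t,x,r)-f(t,x,s)\le\nu(r-s)\qquad\text{for }-R\le s\le r\le R .$$

**(A.4)** Let $H^1_a=\{u\in L^2\cap H^1_{loc}(\Omega):\sqrt a\,\nabla u\in L^2\}$. The boundary conditions are given by the form $\mathfrak a(u,w)=\int_\Omega a\nabla u\cdot\nabla w+\mathfrak b(u,w)$ on a space $V$, in one of three ways:

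* *Neumann:* $V=H^1_a$ and $\mathfrak b=0$.
* *Dirichlet:* $V$ is the closure of $C_c^\infty(\Omega)$ in $H^1_a$ and $\mathfrak b=0$.
* *Robin or mixed*, when $d=1$ and $1/a\in L^1$: at each endpoint, either $V$ imposes $u(\pm1)=0$, or $\mathfrak b$ contains a term $\varrho_\pm u(\pm1)w(\pm1)$ with $\varrho_\pm\ge0$.

The hypotheses of [10, 11] imply these. Further examples are $a=(1-x^2)^\kappa$ for any $\kappa>0$, with $f=-|u|^3u$ or $f=1-e^u$.

### 2.2. Main results

Let $\mathcal R_T(u_0)$ be the set of states $u(T)$ obtained with $\alpha\in L^\infty(Q_T)$. Let $\mathcal R^1_T(u_0)$ be the subset obtained with static controls, and $\mathcal R^2_T(u_0)$ the subset obtained with controls that are static on $(0,\tau)$ and on $(\tau,T)$ for some $\tau$. Closures are taken in $L^2(\Omega)$.

**Theorem 2.1.** *Let $u_0\ge0$, $u_0\ne0$. For every $T>0$,*
$$\overline{\mathcal R^1_T(u_0)}=\{u^*\in L^2(\Omega):u^*\ge0\}.$$

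For intervals, $I<J$ means that every point of $I$ lies to the left of every point of $J$. If $d=1$ and $\sigma=\pm$, let $N_\sigma(u)\in\{0,1,\dots,\infty\}$ be the supremum of the $n$ for which there are intervals $I_1<\dots<I_n$ such that $\sigma(-1)^{j-1}u>0$ on a subset of $I_j$ of positive measure, for every $j$. Set
$$\mathcal C(u_0)=\{u^*\in L^2:\ N_+(u^*)\le N_+(u_0),\ N_-(u^*)\le N_-(u_0)\}\qquad(d=1).$$
If $d\ge2$, set
$$
\mathcal C(u_0)=\begin{cases}\{0\}&\text{if }u_0=0,\\ \{u^*\in L^2:\pm u^*\ge0\}&\text{if }\pm u_0\ge0,\ u_0\neq0,\\ L^2(\Omega)&\text{if }u_0\text{ changes sign.}\end{cases}
$$

**Theorem 2.2.** *For every $u_0\in L^2(\Omega)$ and every $T>0$,*
$$\overline{\mathcal R^2_T(u_0)}=\overline{\mathcal R_T(u_0)}=\mathcal C(u_0).$$
*If $f=0$ and $u_0$ changes sign, then $\overline{\mathcal R^1_T(u_0)}\ne\mathcal C(u_0)$.*

In particular, a nonzero target $u^*\ge0$ is approximately reachable if and only if $u_0^+\ne0$. This is the sharp replacement for the condition $\langle u_0,u^*\rangle>0$ of [10]. By Proposition 3.1(iv) below, the static pieces in both theorems can be taken in $C_c^\infty(\Omega)$.

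## 3. Well-posedness for nonlinear problems

### 3.1. Function spaces and operators

The form $\mathfrak a$ is closed. Let $A\le0$ be the self-adjoint operator defined by $\langle -Au,w\rangle=\mathfrak a(u,w)$. The space $V$ contains the compactly supported $H^1$ functions. It is stable under multiplication by bounded Lipschitz functions with compactly supported gradient, and under $u\mapsto G(u)$ for Lipschitz $G$ with $G(0)=0$.

A *weight* is a positive function $h\in C^2(\Omega)$ that is constant outside a compact subset of $\Omega$. For a weight, put
$$W_h=-\frac{\operatorname{div}(a\nabla h)}{h}\in L^\infty(\Omega),\qquad A_h=A+W_h .$$
Since $h^2\nabla(u/h)\cdot\nabla(w/h)=\nabla u\cdot\nabla w-\nabla h\cdot\nabla(uw/h)$, the form of $-A_h$ is
$$q_h(u,w)=\int_\Omega ah^2\,\nabla\frac uh\cdot\nabla\frac wh+\mathfrak b(u,w). \tag{3.1}$$
Thus $A_h\le0$, however large $W_h$ is. We write $q_h(u)=q_h(u,u)$.

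### 3.2. Existence and uniqueness of solutions

A *bounded solution* is a function in $L^2(0,T;V)\cap H^1(0,T;V')\cap L^\infty(Q_T)$ that satisfies $u_t=Au+\alpha u+f(t,x,u)$ in $V'$. Subsolutions and supersolutions are taken in the same class.

**Proposition 3.1.** *Each $u_0\in L^\infty$ gives a unique bounded solution. The map $u_0\mapsto u$ extends continuously from $L^2(\Omega)$ to $C([0,T];L^2)\cap L^2(0,T;V)$, and this extension defines the solution of (1.1). Let $h$ be a weight and write $\alpha=W_h+\beta$, with $\beta\le B$ and $B\geq 0$. Then:*

*(i) The difference $w$ of two solutions satisfies*
$$\tfrac12\tfrac{d}{dt}\|w\|^2+q_h(w)\le\int_\Omega(\beta+\nu)w^2,\qquad\text{hence}\quad\|w(t)\|\le e^{(B+\nu)t}\|w(0)\|.$$

*(ii) A subsolution that starts below a solution stays below it, and similarly for supersolutions. In particular, $\pm u_0\ge0$ implies $\pm u\ge0$.*

*(iii) If $|u_0|\le Mh$, then $|u(t)|\le Me^{(B+\nu)t}h$.*

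*(iv) If $\alpha_n\to\alpha$ boundedly and a.e., the corresponding solutions converge in $C([0,T];L^2)$.*

*Proof.* Suppose first that $f$ is globally Lipschitz in $u$. Existence follows from the linear variational theory and the contraction principle. We get (i) by testing with $w$, and (ii) by testing with the positive part of the difference. For (iii), test the equation of $\hat u=\pm e^{-(B+\nu)t}u$ with $h(\hat u/h-M)^+$ and use (3.1).

For general $f$ and bounded $u_0$, truncate the argument of $f$ at $\pm R$. This preserves $\nu$, and by (iii) with $h=1$ the truncation is inactive for large $R$. Estimate (i) with $h=1$ gives uniqueness and the extension to $L^2$. Properties (i) and (ii) pass to the limit along truncations of $u_0$. Finally, (iv) follows from
$$\tfrac d{dt}\|u_n-u\|^2\le C\|u_n-u\|^2+\|(\alpha_n-\alpha)u\|^2.\qquad\square$$

All differential inequalities for solutions are understood in integrated form. They are derived for bounded data and extended to $L^2$ data with the control held fixed.

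Under the hypotheses of [10], the self-adjoint operator used there extends $A$, so it equals $A$. The computation in (i) also applies to the difference of a strict solution of [10] and a bounded solution. Hence our solutions are the strong solutions of [10].

### 3.3. Two consequences of the maximum principle

The first lemma is a form of the Sturm–Matano principle [16]. We prove it because our data and coefficients are rough.

**Lemma 3.2.** *$\overline{\mathcal R_T(u_0)}\subset\mathcal C(u_0)$.*

*Proof.* For $d\ge2$ this follows from Proposition 3.1(ii), so let $d=1$. The conditions $N_\pm\ge n$ are open in $L^2$, so $\mathcal C=\mathcal C(u_0)$ is closed. It is also invariant under multiplication by bounded nonnegative functions.

Let $w=(I-\epsilon A)^{-1}g$ with $\epsilon>0$. The function $w$ is continuous in $(-1,1)$. If $J$ is a component of $\{w\ne0\}$, then $w1_J\in V$ and
$$\int_Jgw=\int_Jw^2+\epsilon\,\mathfrak a(w,w1_J)>0 .$$
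So $g$ has the sign of $w$ on a subset of $J$ of positive measure. Therefore $N_\pm(w)\le N_\pm(g)$.

It follows that $\mathcal C$ is invariant under $e^{tA}=\lim_n(I-tA/n)^{-n}$. By Trotter's product formula it is invariant under $e^{t(A+c)}$ for $c\in L^\infty(\Omega)$. Approximating by piecewise static coefficients and using Proposition 3.1(iv), we see that it is invariant under the equation $u_t=Au+cu$ for every $c\in L^\infty(Q_T)$.

A bounded solution of (1.1) solves such an equation, with $c=\alpha+1_{\{u\neq0\}}f(t,x,u)/u$. The truncations of $u_0$ belong to $\mathcal C$, so we conclude by passing to the limit. $\square$

**Lemma 3.3.** *Let $0\le z_0\in L^2$, $z_0\ne0$, and let $K\subset\Omega$ be compact. There is $C$ such that $e^{tA}z_0\ge e^{-C/t}$ on $K$ for all small $t>0$.*

*Proof.* We use the parabolic Harnack inequality ([17, Theorem 2], [1, Theorem 5]). For each ball $D\Subset\Omega$ there is $C_D$ such that every nonnegative local weak solution of $z_t=\operatorname{div}(a\nabla z)$ in $(0,1)\times\Omega$ satisfies
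$$z(t_1,x)\le z(t_2,y)\exp\Big[C_D\Big(\frac{|x-y|^2}{t_2-t_1}+\frac{t_2}{t_1}\Big)\Big],\qquad x,y\in D,\quad 0<t_1<t_2<1 .$$
Enlarge $K$ so that $\int_Kz_0>0$, and cover it by finitely many such balls with connected union. Chaining the inequality for $z=e^{tA}z_0$ gives $z(t/2,x)\le e^{C/t}z(t,y)$ for $x,y\in K$. Integrate in $x\in K$ and use $z(t/2)\to z_0$ in $L^2$. $\square$

## 4. Controllability of nonlinear problems

### 4.1. Some useful lemmas

We first build a weight that divides most of $\Omega$ into small, almost insulated cells. Fix an integer $k\ge1$ and set
$$p=16(d+4),\qquad\zeta(y)=\Big(1-\sum_{j=1}^dy_j^{2k}\Big)^+,\qquad\varphi=\zeta^p .$$
The mean value $\kappa_k$ of $(1-\varphi)^2$ over $[-1,1]^d$ tends to $0$ as $k\to\infty$.

Let $K\subset\Omega$ be a finite union of closed dyadic cubes. For small dyadic $\ell$, tile $K$ by cubes $D_i=x_i+\ell[-1,1]^d$ and put
$$\varphi_i(x)=\varphi\Big(\frac{x-x_i}\ell\Big),\qquad\eta=\ell^{d+4},\qquad h=\eta+\sum_i\varphi_i . \tag{4.1}$$
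Then $h$ is a weight, $h\le2$, and the functions $\varphi_i\in D(A)$ are orthogonal. If $g\in C(\overline\Omega)$ has modulus of continuity $\omega_g$, then
$$\Big\|g-\sum_ig(x_i)\varphi_i\Big\|\le\|g\|_\infty\big(|\Omega\setminus K|+\kappa_k|\Omega|\big)^{1/2}+|\Omega|^{1/2}\omega_g(\sqrt d\,\ell). \tag{4.2}$$
We denote by $\bar v_i$ the mean of $v$ over $D_i'=x_i+\frac{\ell}{2d}[-1,1]^d$. On $D_i'$ we have $h\ge(3/4)^p$.

**Lemma 4.1.** *For small $\ell$, with $C$ independent of $\ell$ and $i$,*
$$|W_h|\le C\ell^{-17/8},\qquad|A_h\varphi_i|\le\ell^{d+1}1_{D_i},\qquad A_h\varphi_i\ge-\ell\varphi_i, \tag{4.3}$$
$$\int_{D_i}h^2|v-\bar v_i|^2\le C\ell^2\int_{D_i}ah^2|\nabla v|^2\qquad\text{for }v\in H^1(D_i). \tag{4.4}$$

*Proof.* Let $\zeta_i=\varphi_i^{1/p}$. Where $\zeta_i>0$,
$$\operatorname{div}(a\nabla\varphi_i)=p\zeta_i^{p-2}\big[(p-1)a|\nabla\zeta_i|^2+\zeta_i\operatorname{div}(a\nabla\zeta_i)\big].$$
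This is bounded by $C\ell^{-2}h^{1-2/p}$, so $|W_h|\le C\ell^{-2}\eta^{-2/p}=C\ell^{-17/8}$. Next,
$$A_h\varphi_i=\frac\eta h\operatorname{div}(a\nabla\varphi_i)=-\eta W_h1_{D_i},$$
which gives the second estimate.

Since $y\cdot\nabla\zeta=-2k(1-\zeta)$, we have $|\nabla\zeta_i|\ge c/\ell$ where $0<\zeta_i\le\frac12$. Hence $A_h\varphi_i\ge0$ where $\zeta_i\le c_0$, for some $c_0>0$ independent of $\ell$. Where $\zeta_i>c_0$, the third estimate follows from the second.

The function $h$ is quasi-concave on $D_i$. So, for $x\in D_i$ and $y\in D_i'$, it is at least $c\,h(x)$ on the segment $[x,y]$. The left side of (4.4) is therefore at most
$$C\ell^{2-d}\int_0^1\iint_{D_i\times D_i}(h^2|\nabla v|^2)\big((1-s)x+sy\big)\,dx\,dy\,ds .$$
Change variables in $x$ when $s\le\frac12$ and in $y$ when $s>\frac12$. Since $\min_Ka>0$, this proves (4.4). $\square$

The next lemma adjusts amplitudes once the signs are correct.

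**Lemma 4.2.** *Let $u_0,u^*\in L^2(\Omega)$ satisfy $u_0u^*>0$ a.e. on $\{u^*\ne0\}$. Then $u^*\in\overline{\mathcal R^1_T(u_0)}$ for every $T>0$.*

*Proof.* **Step 1.** Take weights $h_n$ as in (4.1), with $k_n\to\infty$, $|\Omega\setminus K_n|\to0$, and $\ell_n\to0$ so fast that (4.3) holds. Then $h_n\to1$ in $L^2$. For $g\in C(\overline\Omega)$, the functions $g_n=\sum g(x_i)\varphi_i$ satisfy $g_n\to g$ and $A_{h_n}g_n\to0$. Since $A_{h_n}\le0$, density gives
$$\sup_{0\le t\le T}\|e^{tA_{h_n}}g-g\|\to0\qquad\text{for every }g\in L^2(\Omega). \tag{4.5}$$

**Step 2.** Fix $\beta\in L^\infty(\Omega)$. Let $u_n$ be the solution with control $W_{h_n}+\beta$. For a.e. $x$, let $U(\cdot,x)$ solve the ordinary differential equation
$$U_t=\beta(x)U+f(t,x,U),\qquad U(0,x)=u_0(x). \tag{4.6}$$
We claim that $u_n(T)\to U(T)$ in $L^2$.

Both evolutions are Lipschitz in the initial state, with constant $e^{(\|\beta\|_\infty+\nu)T}$. So we may assume that $u_0$ is bounded and start $u_n$ from $h_nu_0$. By Proposition 3.1(iii), $u_n$ and $U$ are then bounded by some $R$ independent of $n$. Duhamel's formula gives
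$$\|u_n(t)-U(t)\|\le\|e^{tA_{h_n}}(h_nu_0)-u_0\|+\int_0^t\|(e^{(t-s)A_{h_n}}-I)U_t(s)\|\,ds+C\int_0^t\|u_n-U\|\,ds,$$
with $C=\|\beta\|_\infty+\nu+L_R$. The claim follows from (4.5), dominated convergence and Gronwall's lemma.

**Step 3.** Let $Y(x,\mu)$ be the value $U(T,x)$ in (4.6) when $\beta(x)=\mu$. If $u_0(x)>0$, then $Y(x,\cdot)$ is positive, continuous and nondecreasing. Moreover,
$$Y\le e^{(\mu+\nu)T}u_0(x),\qquad Y\ge\min\{R,e^{(\mu-L_R)T}u_0(x)\}\quad\text{whenever }\mu\ge L_R .$$
So its range is $(0,\infty)$. Likewise the range is $(-\infty,0)$ if $u_0(x)<0$.

On $\{u^*\ne0\}$, let $\beta^*(x)$ be the least $\mu$ with $Y(x,\mu)=u^*(x)$. It is measurable, because $\beta^*\le\mu$ is equivalent to $|Y(\cdot,\mu)|\ge|u^*|$. Put $\beta^*=-\infty$ elsewhere, and let $\beta_m$ be the truncation of $\beta^*$ at $\pm m$. Then $Y(x,\beta_m(x))\to u^*(x)$ a.e., with the majorant $|u^*|+e^{\nu T}|u_0|$. The convergence therefore holds in $L^2$, and Step 2 completes the proof. $\square$

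The control of signs reduces to a linear problem. Set
$$g_\pm=\min\{u_0^\pm,1\}-2u_0^\mp,\qquad L_*=\max\{\nu,L_1\},$$
so that $\{g_\pm>0\}=\{\pm u_0>0\}$.

**Lemma 4.3.** *Let $\alpha\in L^\infty(\Omega)$, and let $\tau\in(0,T)$ satisfy $e^{2L_*\tau}\le2$. The solution with the static control $\alpha-\|\alpha\|_\infty$ satisfies $\pm u(\tau)>0$ a.e. on $\{e^{\tau(A+\alpha)}g_\pm>0\}$.*

*Proof.* Let $H=A+\alpha-\|\alpha\|_\infty$, and suppose first that $u_0$ is bounded. Put
$$z_1=e^{-L_*t}e^{tH}\min\{u_0^+,1\}\in[0,1],\qquad z_2=e^{L_*t}e^{tH}u_0^-\ge0 .$$
The function $z=z_1-z_2$ satisfies $z\le1$, $z(0)\le u_0$ and
$$z_t-Hz=-L_*(z_1+z_2)\le-L_*|z|\le f(t,x,z).$$
Hence $u(\tau)\ge z(\tau)\ge e^{-L_*\tau}e^{\tau H}g_+$. This inequality extends to $u_0\in L^2$ by continuity. For the other sign, apply the same argument to $-u$. $\square$

### 4.2. Prescribing the sign with one static control

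A *step target* is a function $u^*=\sum_{j=1}^mc_j1_{E_j}$, where $c_j\ne0$ and the $E_j\subset\Omega$ are disjoint closed balls (intervals if $d=1$). We write $E^\pm=\{\pm u^*>0\}$ and $E=E^+\cup E^-$.

**Lemma 4.4.** *Suppose that $u_0$ changes sign and that $u^*\in\mathcal C(u_0)$ is a step target. For all $\varepsilon,\tau_0>0$ there are $\tau\in(0,\tau_0]$ and $\alpha\in L^\infty(\Omega)$ such that, for both signs,*
$$\big|E^\pm\cap\{e^{\tau(A+\alpha)}g_\pm\le0\}\big|<\varepsilon .$$

In both proofs we may discard from $E$ a set of arbitrarily small measure.

*Proof for $d=1$.* **Step 1: sources for the signs.** Order the intervals as $E_1<\dots<E_m$ and let $\sigma_j$ be the sign of $c_j$. The number of maximal blocks of equal signs is $N_{\sigma_1}(u^*)\le N_{\sigma_1}(u_0)$. So there are points $x_1\le\dots\le x_m$, equal within each block, such that $x_j$ is a density point of $\{\sigma_ju_0>0\}$.

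Remove small neighbourhoods of these points from $E$ and relabel, each remaining interval keeping its sign and its point. We may thus assume $x_j\notin E_j$. For small $r$, the intervals $I_j=x_j+r[2j,2j+1]$ satisfy $I_1<\dots<I_m$ and $I_j\cap E_j=\emptyset$. Let $\Theta_j:E_j\to I_j$ be the increasing affine bijection. Since $x_j$ is a density point, we can fix $r$ so that
$$\sum_j\big|E_j\cap\{g_{\sigma_j}\circ\Theta_j\le0\}\big|<\varepsilon . \tag{4.7}$$

**Step 2: a flow carrying $E_j$ to $I_j$.** Let $G$ be the union of the convex hulls of the sets $E_j\cup I_j$. Lemma A.1 gives $\xi_0\in C_c^\infty(-1,1)$ with $\xi_0'\neq0$ on $G$ and $\xi_0\circ\Theta_j=\xi_0+1$ on $E_j$.

Let $K\subset(-1,1)$ be a compact interval containing $\operatorname{supp}\xi_0$ in its interior, and let $a_0=\min_Ka$. Choose $\gamma>0$ so that $\xi=\gamma\xi_0$ satisfies $a_0\xi'^2\ge2$ on $G$. Choose a smooth function $\Gamma(s)\ge\max\{1,s\}$ with $\Gamma(s)=s$ for $s\ge2$, and define
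$$\tilde a=\frac{a_0}{\Gamma(a_0\xi'^2)}\ \text{ on }K,\qquad\tilde a=a\ \text{ outside }K .$$
Then $0<\tilde a\le a$. Also $\tilde a\xi'^2\le1$, with equality on $G$.

Let $X_s$ be the flow of $b=\tilde a\xi'\in C_c^\infty(-1,1)$. On $G$ we have $b=1/\xi'$, so $\xi$ increases at unit speed along the flow there. Hence $X_s(E_j)\subset G$ for $0\le s\le\gamma$, and $X_\gamma=\Theta_j$ on $E_j$. The operators $\mathcal U_sg=\sqrt{X_s'}\;g\circ X_s$ form a unitary group, whose generator acts on $C_c^\infty$ as $g\mapsto bg'+\frac12b'g$.

**Step 3: transport by a large potential.** Let $\tilde A$ be defined like $A$, with $\tilde a$ in place of $a$. Put $\lambda=\gamma/\tau^2$ and
$$w(t)=e^{-\lambda t\xi-\lambda^2t^3/3}\;e^{t(\tilde A+\lambda\xi)}g .$$
A direct computation gives
$$w_t=\tilde Aw+\lambda t\,(2bw_x+b'w)-\rho w,\qquad\rho=\lambda^2t^2(1-\tilde a\xi'^2)\ge0 .$$
The middle term is skew-symmetric. So the map $S_\tau:g\mapsto w(\tau)$, which preserves positivity, is a contraction of $L^2$. We claim that
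$$S_\tau g\to\mathcal U_\gamma g\quad\text{in }L^2(E)\text{ as }\tau\to0,\qquad\text{for every }g\in L^2(-1,1). \tag{4.8}$$

Let $g\in C_c^\infty$, $Z(t)=\mathcal U_{\lambda t^2}g$ and $y=w-Z$. For $t\le\tau$ we have $\int\tilde aZ_x^2\le C_g$, with $C_g$ independent of $\tau$. In $V'$,
$$y_t=\tilde Ay+\tilde AZ+\lambda t\,(2by_x+b'y)-\rho w,\qquad y(0)=0 .$$
We use this equation in two cases.

* If $g$ is supported in $\bigcup I_j$, then $Z(t)$ is supported in $G$, so $\rho w=\rho y$. Testing with $y$ gives $\|y(\tau)\|^2\le C_g\tau$.
* If $g\ge0$, then $\rho w\ge0$. Testing with $y^+$ gives $\|y^+(\tau)\|^2\le C_g\tau$.

By density, the first case proves (4.8) for all $g\in L^2$ supported in $\bigcup I_j$. The second gives $(S_\tau g-\mathcal U_\gamma g)^+\to0$ for all $0\le g\in L^2$. If such a $g$ vanishes on $\bigcup I_j$, then $\mathcal U_\gamma g=0\le S_\tau g$ on $E$, and (4.8) holds again. Linearity proves the claim.

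**Step 4: conclusion.** The maps $w\mapsto|E^\pm\cap\{w\le0\}|$ are upper semicontinuous on $L^2(E)$. By (4.7) and (4.8), we can fix $\tau\le\tau_0$ so that
$$\big|E^\pm\cap\{e^{\tau(\tilde A+\lambda\xi)}g_\pm\le0\}\big|<\varepsilon .$$
Lemma A.2 gives weights $h_n$ such that $e^{\tau(A_{h_n}+\lambda\xi)}\to e^{\tau(\tilde A+\lambda\xi)}$ strongly. Take $\alpha=W_{h_n}+\lambda\xi$ with $n$ large. $\square$

*Proof for $d\ge2$.* **Step 1: two disjoint regions.** Choose distinct Lebesgue points $x_\pm$ of $g_\pm$ with $g_\pm(x_\pm)>0$. By Vitali's covering theorem we may assume $x_\pm\notin E$. Fix $r>0$ so that the cubes $x_\pm+[-4r,4r]^d$ are disjoint and contained in $\Omega$. Write $|y|_1=\sum|y_j|$.

There is a smooth diffeomorphism $\Phi$ of $\Omega$, equal to the identity outside a compact set, such that
$$\Phi(x_\pm)=x_\pm,\qquad|\Phi(x)-x_\pm|_1<r\quad\text{on }E^\pm .$$
Indeed, $\Omega$ minus a finite set is connected. So the centres of the balls can be moved one at a time into the required neighbourhoods, by flows that fix $x_\pm$ and the other centres. It then suffices to precede this map by a diffeomorphism that shrinks each ball close enough to its centre and fixes $x_\pm$.

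On $U_\pm=\Phi^{-1}(x_\pm+(-4r,4r)^d)$ we use the coordinates $y=\Phi(x)-x_\pm$. For large $\lambda$, let $h$ be any weight with
$$h=\prod_{j=1}^d\frac1{\cosh(\lambda y_j)}\quad\text{on }U_\pm .$$
On these sets $e^{-\lambda|y|_1}\le h\le2^de^{-\lambda|y|_1}$. Define
$$\alpha=W_h-\lambda^21_{\Omega\setminus(U_+\cup U_-)},\qquad H=A+\alpha\le0 .$$

**Step 2: a spectral gap.** Fix $\chi_\pm\in C_c^\infty(U_\pm;[0,1])$ equal to $1$ on $\{|y|_1\le3r\}$. Let $\omega_\pm=\chi_\pm h$, and let $P$ be the orthogonal projection onto their span. We have $\|\omega_\pm\|\ge c\lambda^{-d/2}$ and
$$|H\omega_\pm|=|h\operatorname{div}(a\nabla\chi_\pm)+2a\nabla h\cdot\nabla\chi_\pm|\le C\lambda e^{-3r\lambda}.$$
Hence $\|HP\|\le e^{-2r\lambda}$ for large $\lambda$.

An integration by parts gives
$$\int_0^{4r}|v-v(0)|^2e^{-2\lambda s}ds\le\lambda^{-2}\int_0^{4r}|v'|^2e^{-2\lambda s}ds .$$
So the measure $e^{-2\lambda|s|}ds$ on $(-4r,4r)$ satisfies Poincaré's inequality with constant $\lambda^{-2}$, and so does its $d$-fold product. Changing variables, for each $w\in V$ we find constants $m_\pm$ with
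$$\|w-m_\pm h\|^2_{L^2(U_\pm)}\le C\lambda^{-2}\int_{U_\pm}ah^2|\nabla(w/h)|^2 .$$
If $Pw=0$, pairing with $\omega_\pm$ gives $|m_\pm|\,\|\omega_\pm\|\le\|w-m_\pm h\|_{L^2(U_\pm)}$. Also $\|h\|_{L^2(U_\pm)}\le2\|\omega_\pm\|$ for large $\lambda$. Together with (3.1), these estimates yield
$$-\langle Hw,w\rangle\ge c\lambda^2\|w\|^2\qquad\text{for }w\in D(H),\ Pw=0 .$$
The operator $H$ differs from the self-adjoint operator $(I-P)H(I-P)$ by an operator of norm at most $2\|HP\|$. With $\tau=\tau_0$, Duhamel's formula gives
$$\|e^{\tau H}-P\|\le e^{-c\lambda^2\tau}+2\tau e^{-2r\lambda}\le Ce^{-2r\lambda}. \tag{4.9}$$

**Step 3: conclusion.** The probability densities $\omega_\pm/\int\omega_\pm$ are bounded by $C\lambda^de^{-c\lambda|x-x_\pm|}$. Since $x_\pm$ is a Lebesgue point,
$$\frac{\langle g_\pm,\omega_\pm\rangle}{\int\omega_\pm}\longrightarrow g_\pm(x_\pm)>0 .$$
As $\|\omega_\pm\|^2\le\int\omega_\pm$, we get $Pg_\pm\ge c\,h\ge c\,e^{-r\lambda}$ on $E^\pm$. By (4.9) and Chebyshev's inequality,
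$$\big|E^\pm\cap\{e^{\tau H}g_\pm\le0\}\big|\le Ce^{-2r\lambda},$$
which is less than $\varepsilon$ for large $\lambda$. $\square$

### 4.3. Proofs of main results

Lemma 4.2 does not give Theorem 2.1, because $u_0$ may vanish on most of $\Omega$. The same static control must first let a little mass into every cell and then amplify it by the right amount. The growth rates needed for this are much smaller than the mixing rate $\ell^{-2}$ inside a cell, so the final state is almost a multiple of $\varphi_i$ on each cell.

*Proof of Theorem 2.1.* One inclusion is Proposition 3.1(ii). For the other, it suffices to consider $u^*\in C(\overline\Omega)$ with $\min u^*>0$. In the notation of (4.1), put
$$c_i=u^*(x_i),\qquad u_\ell=\sum_ic_i\varphi_i,\qquad R=8\max u^*,\qquad L=L_{2R},\qquad B=\ell^{-9/8}.$$
By (4.2), it is enough to fix $k$ and $K$ and to find static controls such that $\|u(T)-u_\ell\|\to0$ as $\ell\to0$. Below, $\ell$ is small and constants are independent of $\ell$ and $i$.

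**Step 1: choice of the control.** For numbers $\beta_i\in[-B,B]$, let
$$\alpha=W_h+\beta,\qquad\beta=\beta_i\ \text{ on }D_i,\qquad\beta=-\ell^{-2}\ \text{ on }\Omega\setminus K .$$
Let $u\ge0$ be the solution and put $m_i=\langle u(T),\varphi_i\rangle/\|\varphi_i\|^2$. The map
$$(\beta_i)_i\mapsto\big(\max\{-B,\min\{B,\beta_i+c_i-m_i\}\}\big)_i$$
is continuous by Proposition 3.1(iv). By Brouwer's theorem it has a fixed point, which we use from now on. It satisfies
$$m_i<c_i\ \Rightarrow\ \beta_i=B,\qquad\qquad m_i>c_i\ \Rightarrow\ \beta_i=-B. \tag{4.10}$$
By (4.3) and (A.3), for Lipschitz functions $y_i(t)$,
$$0\le y_i\le R,\quad y_i'\le(\beta_i-L-1)y_i\quad\Longrightarrow\quad\sum_iy_i\varphi_i\ \text{ is a subsolution.} \tag{4.11}$$

**Step 2: every cell is filled.** Let $M=\|\alpha\|_\infty+L\le C\ell^{-17/8}$. The function $e^{-Mt}e^{tA}\min\{u_0,R\}$ is a subsolution. At $t_1=\ell^{17/16}$, Lemma 3.3 gives
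$$u(t_1)\ge y_*:=\exp(-C\ell^{-17/16})\quad\text{on }K .$$
Suppose that $\beta_i=B$. Apply (4.11) on $[t_1,T]$ with $y_i(t)=\min\{R,\,y_*e^{(B-L-1)(t-t_1)}\}$ and all other coefficients zero. Since $9/8>17/16$, we have $y_i(T)=R$, so $m_i\ge R>c_i$. In view of (4.10),
$$m_i\ge c_i\ \text{ for all }i,\quad\text{with equality unless }\beta_i=-B. \tag{4.12}$$

**Step 3: an a priori bound.** We show that
$$\sup_{0\le t\le T}\|u(t)\|\le C\ell^{-1/8}. \tag{4.13}$$
Put $v=u/h$ and $z=(v-R)^+$. Consider a cell with $\beta_i\ge L$; there $m_i=c_i$ by (4.12). Let
$$\Psi(s)=\int_0^s(1-r/R)^+dr,\qquad n_i(t)=\langle h\Psi(v(t)),\varphi_i\rangle .$$
Test the equation with $\Psi'(v)\varphi_i$. Where $\Psi'(v)\ne0$ we have $u\le2R$, and hence $\beta_iu+f(t,x,u)\ge0$. Using the concavity of $\Psi$, (3.1) and (4.3), we obtain
$$n_i'\ge-q_h(u,\Psi'(v)\varphi_i)\ge-q_h(h\Psi(v),\varphi_i)=\langle h\Psi(v),A_h\varphi_i\rangle\ge-\ell n_i .$$
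Since $\Psi(s)\le s$, it follows that
$$n_i(t)\le e^{\ell T}n_i(T)\le2c_i\|\varphi_i\|^2\le\tfrac R4\|\varphi_i\|^2 .$$
On $\{v\ge R\}$ we have $h\Psi(v)\varphi_i\ge\frac R2\varphi_i^2$. Therefore
$$\int_{D_i\cap\{z(t)=0\}}h^2\ge\tfrac12\|\varphi_i\|^2\ge c\int_{D_i}h^2 .$$
This gives $\bar z_i^{\,2}\int_{D_i}h^2\le C\int_{D_i}h^2|z-\bar z_i|^2$. By (4.4), for a.e. $t$,
$$\int_{D_i}h^2z^2\le C_1\ell^2\int_{D_i}ah^2|\nabla z|^2. \tag{4.14}$$

Now test the equation with $hz$:
$$\frac12\frac d{dt}\int_\Omega h^2z^2+\int_\Omega ah^2|\nabla z|^2\le\int_\Omega(\beta+\nu)h^2(z^2+Rz).$$
Since $B\ell^2\to0$, Young's inequality bounds the contribution of a cell with $\beta_i\ge L$ to the right side by
$$\frac1{C_1\ell^2}\int_{D_i}h^2z^2+CB^2\ell^2|D_i| .$$
The first term is absorbed by means of (4.14). On the rest of $\Omega$ we have $\beta<L$, and the contribution is at most $C(\|hz\|^2+1)$. Since $\|hz(0)\|\le\|u_0\|$ and $B\ell=\ell^{-1/8}$, Gronwall's lemma gives (4.13).

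**Step 4: the cell averages are exact.** If $\beta_i=-B$, testing with $\varphi_i$ gives
$$\tfrac d{dt}\langle u,\varphi_i\rangle\le(\nu-B)\langle u,\varphi_i\rangle+\|u\|\,\|A_h\varphi_i\| .$$
By (4.3) and (4.13),
$$m_i\le C\ell^{-d/2}\big(e^{(\nu-B)T}+\ell^{d+7/8}\big)<\min u^*,$$
which contradicts (4.12). Hence $m_i=c_i$ for all $i$. In other words, $u_\ell$ is the orthogonal projection of $u(T)$ onto the span of the $\varphi_i$. It remains to prove
$$\|u(T)\|^2\le\|u_\ell\|^2+o(1). \tag{4.15}$$

**Step 5: the final profile.** Let $\delta=\ell^{11/8}$, so that $B\delta=\ell^{1/4}$. Proposition 3.1(i) and (4.13) give
$$\int_{T-\delta}^T\Big(q_h(u)+\ell^{-2}\int_{\Omega\setminus K}u^2\Big)dt\le C\ell^{-1/4}.$$
Choose $s\in(T-\delta,T)$ at which the integrand is at most $C\ell^{-13/8}$. Put $\mu_i=\bar v_i(s)\ge0$ and $\psi=\sum\mu_i\varphi_i$. Since $h\ge c$ on $D_i'$, we have $\sum\mu_i^2\ell^d\le C\|u(s)\|^2$. With (4.4) and (4.3), this yields
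$$\|\psi\|\le C\ell^{-1/8},\qquad\|u(s)-\psi\|\le C\ell^{3/16},\qquad\|A_h\psi\|\le C .$$

Let $\tilde u$ be the solution on $[s,T]$ with the same control and $\tilde u(s)=\psi$. Then $\|u(T)-\tilde u(T)\|\le C\ell^{3/16}$. By (4.11) and comparison,
$$e^{-2B\delta}\sum_i\min\{\mu_i,R\}\varphi_i\le\tilde u(T)\le e^{2B\delta}e^{(T-s)A_h}\psi .$$
Consequently there are $r_1,r_2\ge0$, with $\|r_1\|\le C\ell^{3/16}$ and $\|r_2\|\le C\ell^{1/8}$, such that
$$\sum_i\min\{\mu_i,R\}\varphi_i-r_1\le u(T)\le\psi+r_2. \tag{4.16}$$

Let $\rho_i=\langle r_1,\varphi_i\rangle/\|\varphi_i\|^2$. The left inequality gives $\min\{\mu_i,R\}\le c_i+\rho_i$. If $\mu_i>R$, this forces $\rho_i\ge R/2$. So in all cases
$$\mu_i\le c_i+\rho_i+2\rho_i\mu_i/R .$$
Multiplying by $c_i\|\varphi_i\|^2$ and summing, we find
$$\langle u(T),\psi\rangle=\langle u_\ell,\psi\rangle\le\|u_\ell\|^2+\langle r_1,u_\ell\rangle+\tfrac14\langle r_1,\psi\rangle\le\|u_\ell\|^2+C\ell^{1/16}.$$
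Finally, multiply the right inequality in (4.16) by $u(T)\ge0$ and integrate:
$$\|u(T)\|^2\le\|u_\ell\|^2+C\ell^{1/16}+C\ell^{1/8}\|u(T)\| .$$
This proves (4.15). $\square$

*Proof of Theorem 2.2.* By Lemma 3.2, the equalities follow once we show $\mathcal C(u_0)\subset\overline{\mathcal R^2_T(u_0)}$. This is trivial if $u_0=0$. If $u_0\neq0$ has one sign, it is Theorem 2.1 applied to $u$ or to $-u$. So let $u_0$ change sign.

Step targets belonging to $\mathcal C(u_0)$ are dense in $\mathcal C(u_0)$. For $d\ge2$ this follows from Vitali's theorem. For $d=1$, replace a target by its averages over short disjoint closed intervals that almost fill $(-1,1)$, and by zero elsewhere. This operation does not increase $N_\pm$.

Let $u^*\in\mathcal C(u_0)$ be a step target and let $\varepsilon>0$. Choose $\tau_0\in(0,T)$ with $e^{2L_*\tau_0}\le2$. Lemmas 4.4 and 4.3 give a time $\tau\le\tau_0$, a static control on $(0,\tau)$ and a set $F$ with $|F|<2\varepsilon$ such that
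$$u(\tau)\,u^*>0\quad\text{a.e. on }E\setminus F .$$
By Lemma 4.2 on $(\tau,T)$, a second static control steers $u(\tau)$ arbitrarily close to $u^*1_{\Omega\setminus F}$. This function is within $\|u^*\|_\infty\sqrt{2\varepsilon}$ of $u^*$, which proves the inclusion.

For the last assertion, let $f=0$. For every static $\alpha$,
$$\langle u(T),u_0\rangle=\|e^{T(A+\alpha)/2}u_0\|^2\ge0 .$$
If $u_0$ changes sign, then $u_0^-\in\mathcal C(u_0)$ and $\langle u_0^-,u_0\rangle<0$. Hence $u_0^-\notin\overline{\mathcal R^1_T(u_0)}$. $\square$

## Appendix A. Two one-dimensional constructions

### A.1. Abel's equation

**Lemma A.1.** *Let $E_1<\dots<E_m$ and $I_1<\dots<I_m$ be nondegenerate compact intervals in $(-1,1)$ with $E_j\cap I_j=\emptyset$. Let $\Theta_j:E_j\to I_j$ be the increasing affine bijections. There is $\xi_0\in C_c^\infty(-1,1)$ such that, for every $j$, $\xi_0'\neq0$ on the convex hull of $E_j\cup I_j$ and $\xi_0\circ\Theta_j=\xi_0+1$ on $E_j$.*

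*Proof.* Divide the indices into maximal runs in which $I_j$ stays on the same side of $E_j$. If the side changes between $j$ and $j+1$, then either $I_j<E_j<E_{j+1}<I_{j+1}$ or $E_j<I_j<I_{j+1}<E_{j+1}$. So different runs have disjoint convex hulls. Using cutoff functions and a reflection, we may assume that there is one run and that $E_j<I_j$.

Extend each $\Theta_j$ affinely to a slightly larger interval, interpolate linearly, continue with slope one near $\pm\infty$, and mollify with a narrow even kernel. This gives an increasing smooth diffeomorphism $\Theta$ of $\mathbb R$ with $\Theta=\Theta_j$ on $E_j$ and $\inf(\Theta(x)-x)>0$.

Let $\theta$ be smooth and nondecreasing, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with $\theta'>0$ on $[0,\Theta(0)]$. The sum $\sum_{n\in\mathbb Z}(\theta\circ\Theta^n)'$ is locally finite and positive. Any primitive $\xi_0$ satisfies
$$\xi_0(\Theta x)-\xi_0(x)=\sum_{n\in\mathbb Z}\big[\theta(\Theta^{n+1}x)-\theta(\Theta^nx)\big]=1 .$$
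Cut $\xi_0$ off outside a neighbourhood of the convex hull of the run. $\square$

### A.2. Lowering the diffusion coefficient by a potential

The next lemma combines (3.1) with the classical harmonic-mean rule of one-dimensional homogenization.

**Lemma A.2.** *Let $K=[x_0,x_1]\subset(-1,1)$. Let $\tilde a$ be continuous on $K$ with $0<\tilde a\le a$, and equal to $a$ outside $K$. There are weights $h_n$ such that $e^{t(A_{h_n}+c)}\to e^{t(\tilde A+c)}$ strongly, for all $c\in L^\infty(-1,1)$ and $t>0$.*

*Proof.* Divide $K$ into $n$ equal intervals. Let $h_n^{-2}=1+\rho_n$, where $0\le\rho_n\in C_c^\infty(x_0,x_1)$ is chosen as follows. On each of the $n$ intervals, $\rho_n$ is supported in a subinterval of relative length $1/n$, and $\rho_n/a$ has the same integral as $1/\tilde a-1/a$. Then $h_n\le1$ and $h_n\to1$ in measure. Moreover,
$$\int_{x_0}^x\frac{\phi_n}{ah_n^2}\to\int_{x_0}^x\frac{\phi}{\tilde a}\quad\text{uniformly on }K,\qquad\text{whenever }\phi_n\to\phi\text{ in }C(K). \tag{A.5}$$

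Let $u\in D(\tilde A)$ and $J=\tilde au'$, so that $J'=\tilde Au$. For an affine function $\pi_n$, define on $K$
$$J_n(x)=J(x_0)+\int_{x_0}^xh_n^2(J'+\pi_n),\qquad v_n(x)=u(x_0)+\int_{x_0}^x\frac{J_n}{ah_n^2}.$$
The conditions $J_n(x_1)=J(x_1)$ and $v_n(x_1)=u(x_1)$ form a $2\times2$ linear system for $\pi_n$. By (A.5), its right side tends to zero, and its matrix tends to that of
$$\pi\mapsto\Big(\Pi(x_1),\int_K\frac\Pi{\tilde a}\Big),\qquad\Pi(x)=\int_{x_0}^x\pi .$$
This map is injective, because a nonzero quadratic vanishing at $x_0$ and $x_1$ has constant sign between them. So the system is solvable for large $n$, with $\pi_n\to0$, and then $v_n\to u$ uniformly on $K$.

Set $u_n=h_nv_n$ on $K$, and $u_n=u$, $J_n=J$ elsewhere. Then $u_n\in V$ and $u_n\to u$ in $L^2$. By (3.1), for $w\in V$,
$$q_{h_n}(u_n,w)=\int J_n\,(w/h_n)'+\mathfrak b(u,w)=-\int\frac{J_n'}{h_n}\,w .$$
Hence $u_n\in D(A_{h_n})$ and $A_{h_n}u_n=h_n(J'+\pi_n1_K)\to\tilde Au$ in $L^2$.

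We conclude by the Trotter–Kato theorem [8, Theorem III.4.8]. It states that semigroups with a common exponential bound converge strongly if every point of the graph of the limit generator is a limit of points of the graphs of their generators. Here $(A_{h_n}+c)u_n\to(\tilde A+c)u$, and the common bound is $e^{t\|c\|_\infty}$. $\square$
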